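\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\llangle}{\langle\hspace{-2.5pt}\langle}
\newcommand{\rrangle}{\rangle\hspace{-2.5pt}\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp bilipschitz bounds for max filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a compact group $G\leq\operatorname{O}(d)$, a max filter bank maps the orbit space $\R^d/G$ into Euclidean space.
When $G$ has finite order $m$, we show that $O(d\log m)$ Gaussian templates give distortion $O(m\sqrt{\log m})$, that better templates give distortion $O(m)$, and that a softened form of max filtering embeds $\R^d/G$ into Hilbert space with distortion $O(\sqrt{\log m})$.
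All three bounds are sharp in the worst case; the best previous bound for each was of order $m^{5/2}\sqrt{\log m}$.
For an arbitrary compact group, we show that $2d$ generic templates give a bilipschitz max filter bank, but that a max filter bank may separate orbits without being bilipschitz.
\end{abstract}

\section{Introduction}

Data often arrive as vectors in $\R^d$ that are only meaningful up to a group $G$ of linear isometries, such as the relabelings of a point cloud or the rotations of an image.
The objects of interest are then orbits, while most algorithms expect points in a Euclidean space.
An invariant feature map converts the former into the latter, and the guarantees for tasks like nearest neighbor search and clustering degrade with its \textit{distortion}, i.e., the ratio of its upper and lower Lipschitz bounds~\cite{CahillIM}.
This raises a basic question:
\begin{center}
\textit{How much distortion does it cost to factor out a group?}
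\end{center}

Cahill, Iverson, Mixon and Packer~\cite{CahillIMP} introduced \textit{max filter banks} as general-purpose invariants.
For $G$ of finite order $m$, their Theorem~18 shows that about $m^2d$ random templates give distortion about $m^3d$, ignoring logarithms.
They asked for a version for infinite groups, and whether every max filter bank that separates orbits is bilipschitz.
Mixon and Qaddura~\cite{MixonQ} then bounded the distortion by $(Cm^{5/2}\sqrt{\log m})^{1+\epsilon}$ for sufficiently many Gaussian templates.
This has remained the best bound in terms of $m$, even for arbitrary embeddings into Hilbert space~\cite{BlumSmithDMQV,Anderson}, although sharp results are available for reflection groups~\cite{MixonP,Tsoukanis}.
Balan and Tsoukanis~\cite{BalanT} proved that separating implies bilipschitz when $G$ is finite.
For compact groups, $2d$ generic templates separate orbits~\cite{MixonQ}, and Qaddura~\cite{Qaddura} showed that enough generic templates are bilipschitz if all nonzero orbits have the same dimension.
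For general compact groups, both questions were left open.

In this paper, we determine the worst-case distortion for finite groups up to constants, and we answer both questions for compact groups.
Section~\ref{sec.prelim} sets notation.
In Section~\ref{sec.random}, we show that the worst-case distortion of $n\geq3d$ Gaussian templates has order $m^{1+\Theta(d/n)}\sqrt{\log m}$; see Theorems~\ref{thm.gaussian} and~\ref{thm.sharp}.
In Section~\ref{sec.optimal}, we remove the logarithm by adapting the templates to the group, reaching the optimal order $m$; see Theorem~\ref{thm.linear}.
In Section~\ref{sec.compact}, we prove that $2d$ generic templates are bilipschitz for every compact group (Theorem~\ref{thm.compact}), and we exhibit a separating max filter bank that is not bilipschitz (Theorem~\ref{thm.counter}).
In Section~\ref{sec.soft}, we soften the maximum to obtain distortion $O(\sqrt{\log m})$, which is optimal among all maps into Hilbert space; see Theorem~\ref{thm.soft}.
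Section~\ref{sec.discussion} records what remains open.

\section{Preliminaries}
\label{sec.prelim}

Throughout, $G\leq\operatorname{O}(d)$ is compact, $[x]:=G\cdot x$, and $d([x],[y]):=\min_{g\in G}\|x-gy\|$.
We write
\[
h_x(z):=\llangle[z],[x]\rrangle:=\max_{g\in G}\langle z,gx\rangle,
\qquad
f_{x,y}:=h_x-h_y.
\]
The \textbf{max filter bank} with \textbf{templates} $z_1,\ldots,z_n\in\R^d$ is $\Phi(x):=\{h_x(z_i)\}_{i=1}^n$, viewed as a map on $\R^d/G$.
For any invariant map $\Phi$, we let $\alpha$ and $\beta$ denote the infimum and supremum of $\|\Phi(x)-\Phi(y)\|/d([x],[y])$ over $[x]\neq[y]$, and we call $\beta/\alpha$ the \textbf{distortion}.
The letters $C$ and $c$ denote positive universal constants that may change from line to line.

We rely on two properties of $f_{x,y}$:
\begin{equation}
\label{eq.basic}
|f_{x,y}(z)|\leq\max_{g\in G}|\langle z,g(x-y)\rangle|,
\qquad
\|\nabla f_{x,y}(z)\|\geq d([x],[y])\quad\text{for almost every }z.
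\end{equation}
The first is immediate.
For the second, $h_x$ is convex and hence differentiable almost everywhere, and its gradient is then the maximizing point of $[x]$.
(This observation also drives the injectivity proof in~\cite{MixonQ}.)

Let $Z\sim\mathsf{N}(0,I_d)$ have law $\gamma$ and density $\varphi$, and let $\gamma^+(S)$ denote the surface integral of $\varphi$ over a hypersurface $S$.
When $G$ has finite order $m$, we define the \textbf{Voronoi cell} of $x$ and its \textbf{relative perimeter} by
\[
V_x:=\{z:\langle z,x\rangle\geq\langle z,q\rangle~~\forall q\in[x]\},
\qquad
\nu(x):=\gamma^+(\partial V_x)/\gamma(V_x).
\]
The cones $\{V_q\}_{q\in[x]}$ are congruent and tile $\R^d$, and so $\gamma(V_x)=1/|[x]|\geq1/m$.

Every compact $G$ is algebraic (Theorem~3.4.5 in~\cite{OnishchikV}), and so $(x,z)\mapsto h_x(z)$ is semialgebraic (Lemma~10 in~\cite{CahillIMP}).
We use standard facts about semialgebraic sets from~\cite{BochnakCR}, and \textbf{generic} means outside of a semialgebraic set of lower dimension.
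We also need the following.

\begin{proposition}\
\label{prop.tools}
\begin{itemize}
\item[(a)]
\textup{(\cite{Warren,PollackR})}
Any $K\geq p$ real polynomials in $p$ variables of degree at most $D\geq1$ realize at most $(8eDK/p)^p$ sign patterns in $\{-,0,+\}^K$.
\item[(b)]
\textup{(Nazarov; see~\cite{KlivansOS})}
In any dimension, an intersection $P$ of at most $m\geq2$ halfspaces satisfies $\gamma^+(\partial P)\leq C\sqrt{\log m}$.
\end{itemize}
\end{proposition}

\section{Random templates}
\label{sec.random}

\subsection{Gaussian max filter banks}

Our first result is the following:

\begin{theorem}
\label{thm.gaussian}
Let $G\leq\operatorname{O}(d)$ have finite order $m\geq2$, take $n\geq3d$, and draw independent $z_1,\ldots,z_n\sim\mathsf{N}(0,I_d)$.
With probability $\geq1-2e^{-n}$, the resulting max filter bank satisfies
\[
\alpha\geq c\sqrt{n}\cdot m^{-1-8d/(n-2d)},
\qquad
\beta\leq C\sqrt{n\log m}.
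\]
In particular, its distortion is at most $Cm\sqrt{\log m}$ once $n\geq3d\log_2m$.
\end{theorem}

The bound on $\beta$ is essentially due to~\cite{MixonQ}; the gain is in $\alpha$ and $n$.
The proof in~\cite{CahillIMP} uses the pigeonhole principle to keep only those templates that lie in a single linear piece of $f_{x,y}$.
We instead show that $f_{x,y}$ is rarely small, so that a constant fraction of the templates contribute, in the spirit of the small-ball method~\cite{KoltchinskiiM}.
The theorem follows from Lemmas~\ref{lem.small ball}, \ref{lem.lower} and~\ref{lem.upper} below.
The first of these counts level crossings along a random ellipse, as Kane~\cite{Kane} did for polynomials.

\begin{lemma}
\label{lem.small ball}
Fix $x,y\in\R^d$ and put $f:=f_{x,y}$.
For every $t>0$, it holds that
\[
d([x],[y])\cdot\PP\{|f(Z)|\leq t\}
\leq\E\big[\|\nabla f(Z)\|\mathbf{1}_{\{|f(Z)|\leq t\}}\big]
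\leq\Lambda t,
\]
where we may take
\begin{itemize}
\item[(a)] $\Lambda=2m$ if $G$ has finite order $m$,
\item[(b)] $\Lambda=C(1+\nu(x)+\nu(y))$ if $G$ is finite, and
\item[(c)] $\Lambda=\Lambda(G)<\infty$, independent of $x$ and $y$, if $G$ is compact.
\end{itemize}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq.basic}.
Draw independent $U,U'\sim\mathsf{N}(0,I_d)$, and put $Z_\theta:=U\cos\theta+U'\sin\theta$ and $F(\theta):=f(Z_\theta)$.
Let $J(s)$ count the solutions to $F(\theta)=s$ in $[0,2\pi)$.
For each $\theta$, the vectors $Z_\theta$ and $\frac{d}{d\theta}Z_\theta$ are independent standard Gaussians.
Conditioned on $Z_\theta$, the derivative $F'(\theta)$ is therefore a centered Gaussian of variance $\|\nabla f(Z_\theta)\|^2$.
Since $F$ is Lipschitz, the area formula gives
\begin{equation}
\label{eq.rice}
\sqrt{8\pi}\cdot\E\big[\|\nabla f(Z)\|\mathbf{1}_{\{|f(Z)|\leq t\}}\big]
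=\E\int_0^{2\pi}|F'(\theta)|\mathbf{1}_{\{|F(\theta)|\leq t\}}d\theta
=\E\int_{-t}^tJ(s)ds.
\end{equation}

Suppose $G$ is finite.
Then $\theta\mapsto h_x(Z_\theta)$ is the support function of a polygon with at most $m$ vertices, and so it is a piecewise sinusoid with $k_x\leq m$ breakpoints.
A sinusoid takes each nonzero value at most twice, and so $J(s)\leq2\max\{1,k_x+k_y\}\leq4m$ for $s\neq0$.
Then \eqref{eq.rice} gives (a).

At each breakpoint, $Z_\theta$ lies on a facet $S$ of $V_q$ for some $q\in[x]$.
Almost surely, $Z_\theta$ meets the hyperplane containing $S$ exactly twice.
These times depend only on the normal components of $U$ and $U'$, and so at each of them, $Z_\theta$ is standard Gaussian in the hyperplane.
Thus, the expected number of visits to $S$ is $2\sqrt{2\pi}\gamma^+(S)$.
Summing over facets gives $\E k_x\leq2\sqrt{2\pi}\nu(x)$, and (b) follows.

For (c), the sets $\{(a,b):a^2+b^2=1,~f_{x,y}(au+bu')=s\}$ form a semialgebraic family with parameters $(x,y,u,u',s)$.
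By Hardt triviality (Theorem~9.3.2 in~\cite{BochnakCR}), their number of connected components is bounded by some $J(G)$.
At most countably many level sets of $F$ contain an arc, and so $J(s)\leq J(G)$ for almost every $s$.
\end{proof}

To treat all pairs $(x,y)$ at once, we use symmetrization with a large auxiliary sample, as in the $\epsilon$-net theorem of Koml\'os, Pach and Woeginger~\cite{KomlosPW}.

\begin{lemma}
\label{lem.ghost}
Consider sets $A_w\subseteq\R^d$ indexed by a Borel set $W\subseteq\R^p$ such that whether $z\in A_w$ is determined by the signs of $K$ fixed polynomials in $(w,z)$ of degree at most $D$ in $w$.
Suppose $\gamma(A_w)\leq1/r$ for every $w\in W$, where $r\in\mathbb{N}$.
Then for $n\geq p$, $1\leq k\leq n$ and independent $z_1,\ldots,z_n\sim\mathsf{N}(0,I_d)$, it holds that
\[
\PP\big\{\text{some $A_w$ contains $z_i$ for at least $k$ indices $i$}\big\}
\leq2(8DK)^p(6e)^nr^{p-k}.
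\]
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ denote this event.
(The events here are projections of Borel sets, and hence measurable.)
Extend the sample to $z_1,\ldots,z_{rn}$, put $S_w:=\{i\leq rn:z_i\in A_w\}$, and let $\mathcal{E}'$ be the event that some $w$ satisfies $|S_w\cap\{1,\ldots,n\}|\geq k$ and $|S_w|\leq3n$.
Given $z_1,\ldots,z_n$ and a witness $w$ of $\mathcal{E}$, Markov's inequality shows that $A_w$ receives at most $2n$ new points with probability $\geq\frac12$.
Thus, $\PP(\mathcal{E})\leq2\PP(\mathcal{E}')$.

Now fix the $rn$ points and order them at random.
By Proposition~\ref{prop.tools}(a), the sets $A_w$ cut out at most $(8eDKrn/p)^p\leq(8DKr)^pe^n$ subsets of these points.
A subset of size at most $3n$ occupies at least $k$ of the first $n$ positions with probability at most $\binom{n}{k}(3/r)^k\leq6^nr^{-k}$.
A union bound finishes the proof.
\end{proof}

\begin{lemma}
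\label{lem.lower}
In the setting of Theorem~\ref{thm.gaussian}, put $r:=\lceil(96e^2)^6m^{8d/(n-2d)}\rceil$.
With probability $\geq1-e^{-n}$, the following holds for all $x,y\in\R^d$ and $t>0$:
\[
\PP\{|f_{x,y}(Z)|\leq t\}\leq1/r
\qquad\Longrightarrow\qquad
\|\Phi(x)-\Phi(y)\|\geq t\sqrt{n/6}.
\]
\end{lemma}

\begin{proof}
By rescaling $w:=(x,y)$, we may assume $t=1$.
Put $A_w:=\{z:|f_{x,y}(z)|\leq1\}$ and $W:=\{w:\gamma(A_w)\leq1/r\}$.
We have $f_{x,y}(z)\leq1$ precisely when for every $g$, there is $g'$ with $\langle z,gx-g'y\rangle\leq1$, and similarly for $f_{x,y}(z)\geq-1$.
Thus, Lemma~\ref{lem.ghost} applies with $p=2d$, $K=2m^2$ and $D=1$.
Take $k:=\lceil(n+2d)/2\rceil$.
Since $(n-2d)/2\geq n/6$, the failure probability is at most
\[
2(16m^2)^{2d}(6e)^nr^{-(n-2d)/2}
\leq m^{4d}(96e)^nr^{-(n-2d)/2}
\leq e^{-n}.
\]
Otherwise, each $A_w$ with $w\in W$ misses at least $n-k+1\geq n/6$ templates.
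\end{proof}

For the upper bound, we define the seminorm $\|u\|_*:=(\sum_{i=1}^n\max_{g\in G}\langle z_i,gu\rangle^2)^{1/2}$, so that \eqref{eq.basic} gives $\|\Phi(x)-\Phi(y)\|\leq\|x-y\|_*$.

\begin{lemma}
\label{lem.upper}
Let $G$ be compact, and let $U\subseteq\R^d$ be a subspace such that for each $u\in U$, the orbit $[u]$ lies in a union of $L$ subspaces of dimension at most $k$, where $k\geq1$.
For independent $z_1,\ldots,z_n\sim\mathsf{N}(0,I_d)$, it holds with probability $\geq1-e^{-n}$ that
\[
\|u\|_*\leq C\big(\sqrt{n(k+\log L)}+\sqrt{d}\big)\|u\|
\qquad\forall u\in U.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $u\in U$, and let $P_1,\ldots,P_L$ project onto its subspaces.
Since $\E e^{\|P_jZ\|^2/4}\leq2^{k/2}$, Jensen's inequality gives $\E\|u\|_*^2\leq n\E\max_j\|P_jZ\|^2\leq4n\log(2^{k/2}L)$.
Also, $\|u\|_*$ is a $1$-Lipschitz function of $(z_1,\ldots,z_n)$, and so it exceeds its mean by $\sqrt{2n+4d}$ with probability at most $e^{-n-2d}$.
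Take a union bound over a $\frac12$-net of the unit sphere of $U$ of size at most $5^d$.
The maximum of a seminorm over the sphere is at most twice its maximum over the net.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gaussian}]
For $\alpha$, combine Lemmas~\ref{lem.small ball}(a) and~\ref{lem.lower} with $t=d([x],[y])/(2mr)$.
For $\beta$, apply Lemma~\ref{lem.upper} with $U=\R^d$, $k=1$ and $L=m$.
If $n\geq3d\log_2m$, then $m^{8d/(n-2d)}\leq m^{24d/n}\leq2^8$.
\end{proof}

\subsection{A matching lower bound}

Theorem~\ref{thm.gaussian} bounds the distortion by $Cm^{1+24d/n}\sqrt{\log m}$.
Only the constants in this bound can be improved.
In particular, Gaussian templates cannot avoid the logarithm in either the distortion $m\sqrt{\log m}$ or the sample size $d\log m$.

\begin{theorem}
\label{thm.sharp}
Given $k\geq2$, put $m:=k^4$ and $d:=3k$.
Let $G$ be the cyclic group of order $m$ whose generator acts on $\mathbb{C}^k\oplus\R^k$ by the scalar $e^{2\pi\mathrm{i}/m}$ and by a circular shift, respectively.
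Then $n\geq d$ independent standard Gaussian templates give distortion at least $cm^{1+d/(24n)}\sqrt{\log m}$ with probability $1-o_{k\to\infty}(1)$, uniformly in $n$.
\end{theorem}

\begin{proof}
For $u:=(0,e_1)$, the numbers $h_u(z_i)$ are independent maxima of $k$ standard Gaussians, each with mean $\geq c\sqrt{\log k}$ and variance $\leq1$.
By Chebyshev's inequality, we have $\beta\geq\|\Phi(u)\|\geq n^{-1/2}\sum_ih_u(z_i)\geq c\sqrt{n\log m}$ with probability $1-o(1)$.

Let $\zeta_i$ denote the component of $z_i$ in $\mathbb{C}^k$, put $\epsilon:=k^{-(k-1)/n}\leq m^{-d/(24n)}$, and for $a\in\mathbb{C}$, put $\angle(a):=\dist(\arg a,\frac{2\pi}{m}\mathbb{Z})$.
Then $h_x(z_i)=|\zeta_i^*x|\cos\angle(\zeta_i^*x)$ for $x\in\mathbb{C}^k$.
Suppose some unit vector $x\in\mathbb{C}^k$ satisfies $\angle(\zeta_i^*x)\leq2\pi\epsilon/m$ for every $i$.
Comparing $x$ with $e^{\mathrm{i}\theta}x$ as $\theta\to0^+$ gives
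\[
\alpha\leq\frac{2\pi\epsilon}{m}\Big(\sum_{i=1}^n|\zeta_i^*x|^2\Big)^{1/2}\leq\frac{C\epsilon\sqrt{n}}{m},
\]
where the last step holds for all unit $x$ with probability $1-o(1)$ by Lemma~\ref{lem.upper} for the trivial group.
It remains to find $x$.
If $n>k^2$, then $\epsilon\geq\frac12$ and any $x$ will do, and so we assume $n\leq k^2$.

Let $X$ be a maximal set of unit vectors in $\mathbb{C}^k$ with $|x^*x'|^2\leq1-k^{-2}$ for distinct $x,x'\in X$.
The sets $\{x':|x^*x'|^2>1-k^{-2}\}$ for $x\in X$ cover the sphere, and each has normalized measure $k^{-2(k-1)}$.
Thus, $|X|\geq k^{2(k-1)}$.
Put $A:=\{a:\angle(a)\leq\pi\epsilon/m\}$, and let $Y$ count the $x\in X$ with $\zeta_i^*x\in A$ for every $i$.
Then $\E Y=\epsilon^n|X|\geq k^{k-1}$.

For distinct $x,x'\in X$, put $a:=\zeta_1^*x$ and $b:=\zeta_1^*x'$.
Conditioned on $a$, the point $b$ is a planar Gaussian with mean $\mu:=(x^*x')a$ and covariance $\tau^2I_2$, where $\tau\geq1/k$.
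Its argument has density
\[
\psi(\theta)=\int_0^\infty\frac{s}{2\pi\tau^2}\exp\Big(-\frac{|se^{\mathrm{i}\theta}-\mu|^2}{2\tau^2}\Big)ds\leq1+k|a|.
\]
Since $\psi$ is unimodal on the circle, its sum over any $m$ equally spaced points is at most $\frac{m}{2\pi}+2\max\psi$.
It follows that $\PP\{b\in A\mid a\}\leq\epsilon(1+\frac{4\pi}{m}(1+k|a|))$.
Since $|a|$ is independent of $\arg a$ and $\E|a|<2$, we get $\PP\{a,b\in A\}\leq\epsilon^2(1+40k^{-3})$.
Then $\E Y^2\leq\E Y+e^{40/k}(\E Y)^2$, and so $\PP\{Y>0\}\geq(\E Y)^2/\E Y^2=1-o(1)$.
\end{proof}

\section{Optimal templates}
\label{sec.optimal}

For the dihedral group of order $m$ acting on the plane, the least distortion of a max filter bank is $(\frac1\pi+o(1))m$; see Theorems~6 and~7 in~\cite{MixonP}.
Up to a constant, no group is worse:

\begin{theorem}
\label{thm.linear}
Every $G\leq\operatorname{O}(d)$ of finite order $m\geq2$ admits a max filter bank with at most $Cd^2\log m$ templates and distortion at most $Cm$.
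\end{theorem}

By Lemma~\ref{lem.small ball}(b), Gaussian templates only struggle with orbits whose Voronoi cells have large relative perimeter.
We will show that such a cell lies in a thin wedge whose normal vector concentrates on a few isotypic components, and then add templates that favor each component in turn.
Let $M$ denote the largest order of an element of $G$, and let $\{P_\rho\}_\rho$ denote the orthogonal projections onto the isotypic components of $\R^d$, of which there are at most $\min\{d,m\}$.
Given $x$ and $a\in G$ outside of the stabilizer $G_x$, we put $v_a:=(x-ax)/\|x-ax\|$, so that $\langle z,v_a\rangle\geq0$ on $V_x$.

\begin{lemma}
\label{lem.thin}
There is a universal constant $C_1\geq1$ such that the following hold for every $x\in\R^d$.
\begin{itemize}
\item[(a)]
If $\eta:=C_1m/\nu(x)^2\leq\frac{1}{100}$, then there exist $a,b\in G\setminus G_x$ and a set $R$ of at most $10\eta m$ isotypic components such that $\|v_a+v_b\|\leq\eta$ and $\sum_{\rho\in R}\|P_\rho v_a\|^2\geq\frac23$.
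\item[(b)]
$\nu(x)\leq C\sqrt{mM}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\nu:=\nu(x)$.
Since (b) is trivial otherwise, we assume $\eta\leq\frac1{100}$.
For $a\notin G_x$, put $\omega_a:=\gamma^+(V_x\cap V_{ax})/(|G_x|\gamma(V_x))$.
Then $\sum_a\omega_a=\nu$ and $\omega_a=\omega_{a^{-1}}$.
Since $z\varphi(z)=-\nabla\varphi(z)$, the divergence theorem gives
\[
\mu:=\E[Z\mid Z\in V_x]=\sum_a\omega_av_a,
\qquad\text{and so}\qquad
\sum_a\omega_a\langle\mu,v_a\rangle=\|\mu\|^2.
\]
Each $\langle\mu,v_a\rangle$ is positive.
Call $a$ \textit{good} if $\langle\mu,v_a\rangle+\langle\mu,v_{a^{-1}}\rangle\leq\theta:=8\|\mu\|^2/\nu$.
The good elements are closed under inversion, and by Markov's inequality, they have total weight at least $\frac34\nu$.

Suppose $a$ and $b$ are good and the angle $\phi$ between $v_a$ and $v_b$ has $\sin\phi>0$.
Under $\mathsf{N}(\mu,I_d)$, the pair $(\langle z,v_a\rangle,\langle z,v_b\rangle)$ has density at most $1/(2\pi\sin\phi)$, and both coordinates are nonnegative on $V_x$.
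Then Jensen's inequality gives
\[
\frac{e^{\|\mu\|^2-2}}{m}
\leq\int_{V_x}e^{\langle z,\mu\rangle-\langle z,v_a+v_b\rangle/\theta}d\gamma(z)
=e^{\|\mu\|^2/2}\int_{V_x}e^{-\langle z,v_a+v_b\rangle/\theta}\varphi(z-\mu)dz
\leq\frac{e^{\|\mu\|^2/2}\theta^2}{2\pi\sin\phi}.
\]
Since $\|\mu\|^4e^{-\|\mu\|^2/2}$ is bounded, we get $\sin\phi\leq Cm/\nu^2$.
For a suitable choice of $C_1$, this means
\begin{equation}
\label{eq.parallel}
\min\{\|v_a-v_b\|,\|v_a+v_b\|\}\leq\eta
\qquad\text{for all good $a$ and $b$}.
\end{equation}
Applying Jensen's inequality to $e^{\langle z,\mu\rangle}$ alone gives $\|\mu\|^2\leq2\log m\leq m\leq\nu^2/100$.
Fix a good $a$ and put $v:=v_a$.
If every good $b$ had $\|v_b-v\|\leq\eta$, then $\langle\mu,v\rangle\geq\frac34(1-\eta)\nu-\frac14\nu>\nu/10$, a contradiction.
Thus, some good $b$ has $\|v_b+v\|\leq\eta$.

Next, we find $g\notin G_x$ such that
\begin{equation}
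\label{eq.g}
\|gv-v\|\leq4\eta,
\qquad
\min\{\|v_g-v\|,\|v_g+v\|\}\leq3\eta.
\end{equation}
For $s\in\{a,b\}$, we have $sv_{s^{-1}}=-v_s$, and so by \eqref{eq.parallel}, $sv$ is within $2\eta$ of $v$ or of $-v$.
If the former occurs for some $s$, take $g:=s$.
Otherwise, take $g:=a^{-1}b$, so that $\|gv-v\|=\|bv-av\|\leq4\eta$.
In this case, $a(x-gx)=(x-bx)-(x-ax)$ is a positive combination of $v_b$ and $-v$.
It is therefore nonzero, with direction within $\eta$ of $-v$, and so $\|v_g-v\|\leq\eta+\|a^{-1}v+v\|\leq3\eta$.

By \eqref{eq.g}, we have $\|gv_g-v_g\|\leq10\eta$.
Also, $v_g$ lies in the image of $\operatorname{id}-g$, and so it is orthogonal to the fixed space of $g$.
If $g$ has order $\ell$, then its other eigenvalues take the form $\lambda=e^{2\pi\mathrm{i}j/\ell}$ with $0<|j|\leq\ell/2$, in which case $|\lambda-1|\geq4|j|/\ell$.
Thus, $4/M\leq4/\ell\leq10\eta$, which gives (b).
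Furthermore, at least $\frac34$ of the energy of $v_g$ lies in eigenspaces with $0<|\lambda-1|\leq20\eta$, and there are at most $10\eta\ell$ such $\lambda$.
By Frobenius reciprocity, each $\lambda$ is an eigenvalue of $g$ in at most $m/\ell$ complex irreducible representations of $G$, and each of these occurs in at most one complexified isotypic component.
This gives $R$ with $|R|\leq10\eta m$ and $\sum_{\rho\in R}\|P_\rho v\|^2\geq(\frac{\sqrt3}{2}-3\eta)^2\geq\frac23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.linear}]
By Theorem~\ref{thm.gaussian}, we may assume $m$ exceeds any given constant.
Since $G$ has a cyclic subgroup of index $L:=m/M$, its complex irreducible representations have dimension at most $L$.
A generator of this subgroup then has at most $2L$ distinct eigenvalues on each isotypic component, and so every $G$-orbit in that component lies in a union of $L$ subspaces of dimension at most $2L$.
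Put $n:=\lceil3d\log_2m\rceil$, so that the number $r$ in Lemma~\ref{lem.lower} is bounded by a universal constant.
Since $(d+2)e^{-n}<1$, Lemmas~\ref{lem.lower} and~\ref{lem.upper} provide templates $z_1,\ldots,z_n$ whose max filter bank $\Phi_0$ satisfies the conclusion of Lemma~\ref{lem.lower}, as well as
\[
\|u\|_*\leq C\sqrt{n\log m}\,\|u\|,
\qquad
\|P_\rho u\|_*\leq C\sqrt{nL}\,\|P_\rho u\|
\qquad\forall u,\rho.
\]
Put $\epsilon:=m^{-0.6}$ and $T_\rho:=P_\rho+\epsilon(\operatorname{id}-P_\rho)$, and let $\Phi$ have templates $z_i/\sqrt{\log m}$ and $T_\rho z_i/\sqrt{L}$ for all $i$ and $\rho$.
Since $T_\rho$ is symmetric and commutes with $G$, we have
\begin{equation}
\label{eq.bank}
\|\Phi(x)-\Phi(y)\|^2
=\frac{1}{\log m}\|\Phi_0(x)-\Phi_0(y)\|^2+\frac1L\sum_\rho\|\Phi_0(T_\rho x)-\Phi_0(T_\rho y)\|^2.
\end{equation}
This is at most $Cn(1+m\epsilon^2\log m)\|x-y\|^2$, and so $\beta\leq C\sqrt{n}$.
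By homogeneity, it remains to bound \eqref{eq.bank} from below by $cn/m^2$ when $d([x],[y])=1$.
We may assume $\nu(x)\geq\nu(y)$.

\medskip
\noindent
\textbf{Case I:} $\nu(x)\leq m^{0.99}$.
By Lemmas~\ref{lem.small ball}(b) and~\ref{lem.lower} with $t=cm^{-0.99}$, the first term of \eqref{eq.bank} is at least $cnm^{-1.98}/\log m\geq cn/m^2$.

\medskip
\noindent
\textbf{Case II:} $\nu(x)>m^{0.99}$.
Lemma~\ref{lem.thin}(a) applies with $\eta\leq C_1m^{-0.98}$.
Put $v:=v_a$.
Since $|R|\leq Cm^{0.02}$, the components with $\|P_\rho v\|\geq m^{-0.02}$ carry at least half of the energy of $v$.
We claim that for each such $\rho$ and a small universal constant $c_1$,
\begin{equation}
\label{eq.claim}
\PP\{|F(Z)|\leq t\}\leq\frac1r,
\qquad\text{where}\qquad
F:=f_{T_\rho x,T_\rho y},
\quad
t:=\frac{c_1\|P_\rho v\|}{\sqrt{mM}}.
\end{equation}
Given this, Lemma~\ref{lem.lower} bounds the second term of \eqref{eq.bank} from below by $cn/(LmM)=cn/m^2$.

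To prove \eqref{eq.claim}, write $T:=T_\rho$ and note that $\|Tv\|\geq\|P_\rho v\|$.
By Lemmas~\ref{lem.small ball}(b) and~\ref{lem.thin}(b) applied to $Tx$ and $Ty$, the set where $|F|\leq t$ and $\|\nabla F\|\geq\frac12\|Tv\|$ has Gaussian measure at most $Ct\sqrt{mM}/\|Tv\|\leq Cc_1\leq\frac1{2r}$.
The remaining set $B:=\{|F|\leq t,~\|\nabla F\|<\frac12\|Tv\|\}$ is $G$-invariant, and so $\gamma(B)\leq m\gamma(B\cap V_{Tx})$.
It suffices to show that this is $o_{m\to\infty}(1)$.

Put $u:=Tv/\|Tv\|$.
Every $z\in V_{Tx}$ has nonnegative inner product with $Tv_a$ and $Tv_b$, and so
\[
0\leq\langle z,u\rangle\leq\Big\langle z,\frac{T(v_a+v_b)}{\|Tv\|}\Big\rangle,
\qquad\text{where}\qquad
\frac{\|T(v_a+v_b)\|}{\|Tv\|}\leq C_1m^{-0.96}.
\]
Thus, $V_{Tx}$ lies in the slab $0\leq\langle z,u\rangle\leq m^{-0.95}$, apart from a set of measure at most $\exp(-cm^{0.02})$.
On $V_{Tx}$, the function $F$ agrees with the concave function $\tilde F(z):=\min_{q\in[y]}\langle z,T(x-q)\rangle$.
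At almost every point of $B\cap V_{Tx}$, we may write $\nabla\tilde F=T(x-q)=sTv+w$ with $q\in[y]$, $w\perp u$ and $|s|<\frac12$.
Then $1\leq\|x-q\|\leq|s|+\|w\|/\epsilon$, and so $\|w\|\geq\epsilon/2$.
That is, $\tilde F$ has gradient of norm at least $\epsilon/2$ within the translate of $u^\perp$ through this point.
On each such translate, the superlevel sets of $\tilde F$ are intersections of at most $m$ halfspaces.
By the coarea formula and Proposition~\ref{prop.tools}(b), $B\cap V_{Tx}$ meets almost every translate in a set of $(d-1)$-dimensional Gaussian measure at most $\frac2\epsilon\cdot2t\cdot C\sqrt{\log m}$.
Integrating across the slab gives
\[
\gamma(B)\leq m\exp(-cm^{0.02})+Ctm^{0.65}\sqrt{\log m}.
\]
Finally, Lemma~\ref{lem.thin}(b) gives $t\leq C/\nu(x)\leq Cm^{-0.99}$, and so $\gamma(B)=o(1)$, as desired.
\end{proof}

\section{Compact groups}
\label{sec.compact}

\subsection{Generic templates are bilipschitz}

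We now allow $G$ to be infinite.
Let $S\subseteq\R^d$ consist of the lexicographically largest point of each orbit.
This set is semialgebraic and closed under positive scaling, and we refer to $d_0:=\dim S\leq d$ as the dimension of the orbit space.

\begin{theorem}
\label{thm.compact}
Let $G\leq\operatorname{O}(d)$ be any compact group.
\begin{itemize}
\item[(a)]
If $n\geq2d_0$, then generic templates $z_1,\ldots,z_n\in\R^d$ give a bilipschitz max filter bank.
\item[(b)]
There exists $C(G)<\infty$ such that any number $n\geq3d_0$ of independent standard Gaussian templates give distortion at most $C(G)$ with probability $\geq1-2e^{-n}$.
\end{itemize}
\end{theorem}

The threshold in (a) is within one of the best possible, since $G=\{\pm\operatorname{id}\}$ requires $2d-1$ templates to separate orbits~\cite{BalanCE}.
For comparison, Qaddura~\cite{Qaddura} assumes that all nonzero orbits have the same dimension and that $n>2\chi(G)(d_0-1)$, where $\chi(G)$ is a stabilizer index that is unbounded even for circle actions on $\mathbb{C}^2$.

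\begin{proof}[Proof of Theorem~\ref{thm.compact}]
By homogeneity, $\alpha$ is the infimum of $\|\Phi(x)-\Phi(y)\|$ over
\[
P:=\{(x,y)\in S\times S:d([x],[y])=1\}.
\]
Scaling injects $(0,\infty)\times P$ into $S\times S$, and so $\dim P\leq p:=2d_0-1$.
Decompose $P$ into finitely many semialgebraic copies of open cubes, and place these cubes disjointly in $\R^p$.
This gives a semialgebraic set $W\subseteq\R^p$ and a semialgebraic bijection $w\mapsto(x(w),y(w))$ from $W$ to $P$.
The condition $|f_{x(w),y(w)}(z)|\leq t$ is semialgebraic in $(w,z,t)$, and so it is determined by the signs of $K$ polynomials of degree at most $D$, where $K$ and $D$ depend only on $G$.
Given $r\in\mathbb{N}$, put $t:=1/(\Lambda(G)r)$ and $A_w:=\{z:|f_{x(w),y(w)}(z)|\leq t\}$.
Then $\gamma(A_w)\leq1/r$ by Lemma~\ref{lem.small ball}(c).

For (a), draw Gaussian templates and apply Lemma~\ref{lem.ghost} with $k=n>p$ to get
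\[
\PP\{\alpha<t\}\leq2(8DK)^p(6e)^nr^{p-n}.
\]
Sending $r\to\infty$ shows that the template sequences with $\alpha=0$ form a null set.
This set is semialgebraic, and so it has dimension less than $dn$.
Meanwhile, $\beta$ is always finite by \eqref{eq.basic}.

For (b), take $k:=\lceil(n+p)/2\rceil$, so that both $k-p$ and $n-k+1$ are at least $n/6$.
For a large enough $r=r(G)$, Lemma~\ref{lem.ghost} gives $\alpha\geq t\sqrt{n/6}$ with probability $\geq1-e^{-n}$.
Since every orbit lies in a single subspace of dimension $d$, Lemma~\ref{lem.upper} gives $\beta\leq C\sqrt{nd}$ with the same probability.
\end{proof}

\subsection{Separating does not imply bilipschitz}

Problem~19 in~\cite{CahillIMP} asks whether separating orbits is enough for a max filter bank to be bilipschitz.
The answer is yes for finite groups~\cite{BalanT}, but it is no for the circle.

\begin{theorem}
\label{thm.counter}
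Let $G=\{\operatorname{diag}(e^{\mathrm{i}\theta},e^{2\mathrm{i}\theta}):\theta\in\R\}$ act on $\mathbb{C}^2$.
The max filter bank with templates $(0,1)$, $(1,1)$, $(2,1)$ and $(e^{\mathrm{i}\pi/4},1)$ separates orbits, but it has $\alpha=0$.
\end{theorem}

\begin{proof}
For $w=a+\mathrm{i}b$, put $\Gamma(w):=\max_\theta(\cos2\theta+a\cos\theta+b\sin\theta)$, which depends only on $|a|$ and $|b|$.
Then
\[
\Phi(w,1)=\big(1,\Gamma(w),\Gamma(2w),\Gamma(e^{-\mathrm{i}\pi/4}w)\big).
\]
Since $\cos2\theta+b\sin\theta\leq1+b^2/8$, we have $1+|a|\leq\Gamma(w)\leq1+|a|+b^2/8$.
Take $w:=\epsilon$ and $w':=\epsilon(1-2\mathrm{i})$.
These share the values of $|a|$ and $|a+b|$, and so $\|\Phi(w,1)-\Phi(w',1)\|=O(\epsilon^2)$ as $\epsilon\to0^+$.
The orbits are at distance at least $|w'|-|w|=(\sqrt5-1)\epsilon$, and so $\alpha=0$.

Next, we recover the orbit of $(x_1,x_2)$ from its image.
The first template gives $|x_2|$.
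If $x_2=0$, then the second gives $|x_1|$, and we are done.
Otherwise, we may rescale and rotate so that the point is $(w,1)$, and since $[(w,1)]=[(-w,1)]$, it suffices to recover $\pm w$.

When $a,b>0$, the maximizer $\theta(w)$ is the unique solution in $(0,\frac\pi2)$ to
\begin{equation}
\label{eq.critical}
\frac{b}{\sin\theta}-\frac{a}{\cos\theta}=4.
\end{equation}
The left-hand side has negative derivative in $\theta$.
Thus, $\theta(2w)>\theta(w)$, and $\Gamma$ is smooth in the open quadrant with gradient $(\cos\theta(w),\sin\theta(w))$.
On the axes, we have $\Gamma(a)=1+a$ and $\Gamma(\mathrm{i}b)=\max_{s\in[0,1]}(1-2s^2+bs)$.
Overall, $\Gamma$ is strictly increasing in each of $a$ and $b$ on the closed quadrant.
Any two points of this quadrant with the same value of $\Gamma$ are therefore joined by a level curve whose interior lies in the open quadrant and has slope $-\cot\theta(w)$.
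Along this curve,
\[
\tfrac{d}{da}\Gamma(2w)=2\sin\theta(2w)\big(\cot\theta(2w)-\cot\theta(w)\big)<0.
\]
It follows that $\Gamma(w)$ and $\Gamma(2w)$ determine $|a|$ and $|b|$.

It remains to distinguish $a+\mathrm{i}b$ from $a-\mathrm{i}b$ when $a,b>0$.
The last template returns $\Gamma(p+\mathrm{i}q)$ and $\Gamma(q+\mathrm{i}p)$, respectively, where $p:=(a+b)/\sqrt2$ exceeds $q:=|a-b|/\sqrt2$.
By \eqref{eq.critical}, the derivative of $\Gamma$ with respect to $\arg w$ in the open quadrant is $a\sin\theta-b\cos\theta=-4\sin\theta\cos\theta<0$, and so these values differ.
\end{proof}

\section{Soft max filtering}
\label{sec.soft}

The order $m$ in Theorem~\ref{thm.linear} is a limitation of max filter banks rather than of the orbit space:

\begin{theorem}
\label{thm.soft}
For every $G\leq\operatorname{O}(d)$ of finite order $m\geq2$, the orbit space $\R^d/G$ embeds into Hilbert space with distortion at most $C\sqrt{\log m}$.
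\end{theorem}

For example, clouds of $k$ points in any dimension, under the $2$-Wasserstein distance, embed with distortion $O(\sqrt{k\log k})$.

The code quotients of Khot and Naor~\cite{KhotN} show that Theorem~\ref{thm.soft} is sharp, and we recall their argument.
For large $d$, the Gilbert--Varshamov bound gives a linear code $D\subseteq\mathbb{F}_2^d$ of dimension $\geq d/2$ and minimum weight $\geq d/10$.
Let $G=D^\perp$ act by sign changes, so that $m\leq2^{d/2}$, and draw $x,y\in\{\pm1\}^d$ independently and uniformly.
The Walsh expansion of an invariant map $\Psi$ is supported on $D$, and so
\[
\E\|\Psi(x)-\Psi(y)\|^2\leq\frac5d\sum_{i=1}^d\E\|\Psi(x)-\Psi(x-2x_ie_i)\|^2\leq20\beta^2.
\]
A Hamming ball of radius $d/10$ has at most $2^{0.47d}$ points, and so $d([x],[y])^2\geq2d/5$ with probability $\geq\frac12$.
Thus, $\beta/\alpha\geq\sqrt{d}/10\geq c\sqrt{\log m}$.

Our embedding replaces the maximum over $G$ by a sum of exponentials.
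Let $\varphi_{x,\sigma}$ denote the density of $\mathsf{N}(x,\sigma^2I_d)$, and define
\[
\mu_{x,\sigma}:=\frac1m\sum_{g\in G}\varphi_{gx,\sigma},
\qquad
u_\sigma(x):=\sqrt{\mu_{x,\sigma}}\in L^2(\R^d).
\]
Similar Gaussian features were used to embed flat tori in~\cite{HavivR,AgarwalRT}.
Each $u_\sigma(x)$ is a unit vector, and the reverse triangle inequality in $\ell^2(G)$ gives
\begin{equation}
\label{eq.hellinger}
\|u_\sigma(x)-u_\sigma(y)\|
\leq\|\sqrt{\varphi_{x,\sigma}}-\sqrt{\varphi_{y,\sigma}}\|
=\big(2-2e^{-\|x-y\|^2/(8\sigma^2)}\big)^{1/2}
\leq\frac{\|x-y\|}{2\sigma}.
\end{equation}
We identify densities with measures.
For any two densities and any Borel set $E$, Cauchy--Schwarz gives
\begin{equation}
\label{eq.cs}
\int_E|\mu-\mu'|\leq\|\sqrt{\mu}-\sqrt{\mu'}\|\cdot\big(2\mu(E)+2\mu'(E)\big)^{1/2}.
\end{equation}

We let the growth of the orbit select the bandwidth $\sigma$, an idea that comes from the \textit{measured descent} of Krauthgamer, Lee, Mendel and Naor~\cite{KrauthgamerLMN}.
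Put
\[
N_x(r):=|\{g\in G:\|gx-x\|\leq r\}|,
\qquad
\Delta_x(r):=\log_2\frac{N_x(64r)}{N_x(r/64)}.
\]
These depend only on $[x]$, and $N_x(r)\leq N_y(r+2\|x-y\|)$.
We call a number \textbf{dyadic} if it is an integer power of $2$.
For dyadic $\tau\leq r$, define
\[
A_{r,\tau}:=\{x:\Delta_x(r)\geq r^2/\tau^2\},
\qquad
\Psi_{r,\tau}(x):=\max\{\tfrac{r}{256}-\dist(x,A_{r,\tau}),0\}\cdot u_{\tau/128}(x),
\]
where $\Psi_{r,\tau}=0$ if $A_{r,\tau}$ is empty.
Our embedding $\Psi$ is the direct sum of all $\Psi_{r,\tau}$ and the average $x\mapsto\frac1m\sum_ggx$.
The lower Lipschitz bound will use the following:

\begin{lemma}
\label{lem.decode}
Take dyadic $\tau\leq s$, a point $p$, and a finite set $Q$ with $\dist(p,Q)\geq s/2$.
Suppose that for every dyadic $R\geq s$, at most $2^{6R^2/\tau^2}$ points of $Q$ lie within $R$ of $p$.
If $\|a-p\|\leq\frac14\dist(p,Q)$, then with probability $\geq1-10^{-10}$, the point $a+\frac{\tau}{128}Z$ is strictly closer to $p$ than to $Q$.
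\end{lemma}

\begin{proof}
If $R/2\leq\|q-p\|\leq R$, then the halfspace of points at least as close to $q$ as to $p$ has distance $\geq\|q-p\|/4\geq R/8$ from $a$, and so it has probability at most $\exp(-128R^2/\tau^2)$.
Summing over $q$ and dyadic $R\geq s$ gives at most $\sum_{i\geq0}\exp(-122\cdot4^i)<10^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.soft}]
If $\Psi_{r,\tau}(x)\neq0$, then $x$ is within $r/256$ of a point of $A_{r,\tau}$, and so $r^2/\tau^2\leq\log_2(N_x(128r)/N_x(r/128))$.
We sum a geometric series in $\tau$ and then telescope in $r$ to get
\begin{equation}
\label{eq.budget}
\sum_{(r,\tau):\Psi_{r,\tau}(x)\neq0}\frac{r^2}{\tau^2}\leq\frac43\cdot14\log_2m.
\end{equation}
In particular, $\Psi(x)$ has finitely many nonzero blocks.
Fix $x,y$ with $\delta:=\|x-y\|=d([x],[y])>0$.
By \eqref{eq.hellinger}, we have $\|\Psi_{r,\tau}(x)-\Psi_{r,\tau}(y)\|\leq\delta+\frac{r}{256}\cdot\frac{64\delta}{\tau}\leq2\delta r/\tau$.
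Then \eqref{eq.budget} for $x$ and $y$ gives $\beta\leq C\sqrt{\log m}$.

We now show that $\|\Psi(x)-\Psi(y)\|\geq\delta/2048$.
Let $r_0\in[\delta,2\delta)$ be dyadic.
Among the finitely many pairs $(r,\tau)$ for which $r\geq r_0$ and $A_{r,\tau}$ contains $x$ or $y$, select one with the smallest $\tau$.
If there is none, put $\tau:=\infty$.
For $p\in\{x,y\}$ and dyadic $R\geq r_0$, minimality gives
\begin{equation}
\label{eq.minimal}
\Delta_p(R)<1\quad\text{if }R<\tau,
\qquad\qquad
\Delta_p(R)<4R^2/\tau^2\quad\text{if }R\geq\tau.
\end{equation}
When $\tau<\infty$, put $s:=\max\{r_0,\tau\}\leq r$ and $\sigma:=\tau/128$.
Summing \eqref{eq.minimal} over scales gives
\begin{equation}
\label{eq.growth}
N_p(64R)\leq2^{6R^2/\tau^2}N_p(s/64)
\qquad\text{for every dyadic }R\geq s.
\end{equation}
Unit vectors $u,u'$ and scalars $a\geq a'\geq0$ satisfy $a\|u-u'\|\leq\|au-a'u'\|+a-a'\leq2\|au-a'u'\|$.
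Combining with \eqref{eq.cs} gives
\[
\|\Psi_{r,\tau}(x)-\Psi_{r,\tau}(y)\|
\geq\tfrac{s}{512}\|u_\sigma(x)-u_\sigma(y)\|
\geq\tfrac{s}{1024}|\mu_{x,\sigma}(E)-\mu_{y,\sigma}(E)|
\]
for every Borel set $E$.
It then suffices to find $E$ for which the last difference is at least $\delta/(2s)$.

\medskip
\noindent
\textbf{Case I:} $\tau\leq r_0$, so that $s=r_0$.
Take maximal subsets $X\subseteq[x]$ and $Y\subseteq[y]$ with pairwise distances greater than $s/32$.
Every $a\in[x]$ is within $s/32$ of some $p\in X$, and $\dist(p,Y)\geq\delta>s/2$.
The balls of radius $s/64$ about the points of $Y$ are disjoint, and each contains $gy$ for $N_y(s/64)$ choices of $g$.
Thus, for $R\geq s$, at most $N_y(3R)/N_y(s/64)$ points of $Y$ lie within $R$ of $p$.
By \eqref{eq.growth} and Lemma~\ref{lem.decode}, the set $E$ of points strictly closer to $X$ than to $Y$ has $\mu_{x,\sigma}(E)\geq1-10^{-10}$.
Symmetrically, $\mu_{y,\sigma}(E)\leq10^{-10}$.
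The difference exceeds $\frac12\geq\delta/(2s)$.

\medskip
\noindent
\textbf{Case II:} $\tau\geq2r_0$.
If $R/32<\|gp-p\|\leq32R$, then the balls of radius $R/64$ about $p$ and $gp$ are disjoint, and so $\Delta_p(R)\geq1$.
By \eqref{eq.minimal}, no element of $G$ moves $x$ or $y$ by a distance in $(r_0/32,16\tau]$.
It follows that $H:=\{g:\|gx-x\|\leq r_0/32\}$ is a subgroup.
Its members move $y$ by at most $r_0/32+2\delta\leq16\tau$, and hence by at most $r_0/32$.
The averages $\bar x$ and $\bar y$ of $x$ and $y$ over $H$ are then within $\delta/16$ of $x$ and $y$, and so $\|\bar x-\bar y\|\geq7\delta/8$.
If $\tau=\infty$, then $H=G$, and the last block of $\Psi$ gives the result.

Otherwise, $s=\tau$.
Every $g\notin H$ moves $\bar x$ by at least $15\tau$, while $x$ and $y$ are within $\tau$ of $\bar x$.
For $R\geq\tau$, at most $N_x(2R)/|H|$ points of $[\bar x]$ lie within $R$ of $\bar x$, and $|H|=N_x(\tau/64)$.
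By \eqref{eq.growth}, Lemma~\ref{lem.decode} applies with $p=\bar x$ and $Q=[\bar x]\setminus\{\bar x\}$.
Thus, the complement $B$ of the interior of $V_{\bar x}$ has measure at most $10^{-10}$ under both $\varphi_{x,\sigma}$ and $\varphi_{y,\sigma}$.

The halfspace $E_0:=\{z:\langle z-\bar x,\bar y-\bar x\rangle>0\}$ is $H$-invariant, and so the $G$-invariant set $E:=G\cdot(E_0\setminus B)$ agrees with $E_0$ outside of $B$.
Both $x-\bar x$ and $y-\bar y$ are orthogonal to $\bar y-\bar x$.
Taking $\xi\sim\mathsf{N}(0,1)$ and using $\delta/\tau\leq\frac12$ with concavity, we get
\[
\varphi_{y,\sigma}(E_0)-\varphi_{x,\sigma}(E_0)
\geq\PP\{0\leq\xi\leq112\delta/\tau\}
\geq\tfrac{2\delta}{\tau}\cdot\PP\{0\leq\xi\leq56\}
\geq0.9\,\delta/\tau.
\]
By \eqref{eq.hellinger} and \eqref{eq.cs}, replacing $E_0$ with $E$ changes the left-hand side by at most
\[
\int_B|\varphi_{x,\sigma}-\varphi_{y,\sigma}|\leq\frac{64\delta}{\tau}\cdot2\cdot10^{-5}.
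\]
Since $E$ is $G$-invariant, we conclude that $\mu_{y,\sigma}(E)-\mu_{x,\sigma}(E)=\varphi_{y,\sigma}(E)-\varphi_{x,\sigma}(E)\geq\delta/(2\tau)$.
\end{proof}

\section{Discussion}
\label{sec.discussion}

Our bounds for finite groups are sharp as functions of the order, but individual groups can do far better~\cite{MixonP,Tsoukanis}, and we have not optimized constants.
We close with some questions that our methods leave open.

\textbf{Fewer templates.}
Theorem~\ref{thm.linear} uses $O(d^2\log m)$ templates, and Theorem~\ref{thm.sharp} only restricts Gaussian ones.
Can $O(d)$ well-chosen templates achieve distortion $O(m)$?

\textbf{Infinite groups.}
The constant $C(G)$ in Theorem~\ref{thm.compact} comes from real algebraic geometry, and we have not estimated it.
By \eqref{eq.rice}, the role of $m$ is played by the number of level crossings of $f_{x,y}$ along an ellipse.
What is the correct order of the distortion for a circle action with given weights?

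\textbf{Linear post-processing.}
The embedding in Theorem~\ref{thm.soft} has infinite-dimensional range.
Cahill, Iverson, Mixon and Willey~\cite{CahillIMW} give evidence that a max filter bank followed by a linear map can approach the least possible distortion.
Can such a composition achieve $O(\sqrt{\log m})$ for every finite group?

\end{document}
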